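\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\LMlt}{\mathrm{LMlt}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Classification of Doubly Homogeneous Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quandles, doubly transitive groups, left distributive quasigroups.}

\begin{document}
\maketitle

\section*{Abstract}
Bonatto proved that a finite quandle with doubly transitive automorphism group
is either projection or a power of a strictly simple quandle. We give a proof
which needs no commutator theory, no induction and no subdirect decomposition.
Like the original one, it uses Stein's solvability theorem, and hence the
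classification of finite simple groups. We then show how to avoid both, except
for one explicit family of $2$-generated subquandles.

\section*{Introduction}

A quandle is \emph{doubly homogeneous} if its automorphism group is transitive
on ordered pairs of distinct elements. Bardakov, Dey and Singh asked for a
description of the finite ones \cite[Problem 6.7]{BDS}. The answer is due to
Bonatto \cite[Theorem 3.12]{Bon}: besides the projection quandles, they are
the powers of the strictly simple quandles.

The proof in \cite{Bon} starts from Stein's theorem that a finite latin quandle
has a solvable left multiplication group \cite{Stein}. Using the commutator
theory of quandles, it shows in turn that the quandle has prime power size, is
nilpotent, is principal and is affine. It concludes with a subdirect
decomposition and Maschke's theorem. Another route is an argument of Robinson,
reported by Vendramin in his classification of doubly transitive quandles
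\cite{Ven}. It combines a theorem of Shult with the $Z^*$-theorem and its
analogue for odd primes, and it is used together with Burnside's theorem on
doubly transitive groups. Imamura and Yoshida \cite{IY} build on \cite{Ven} to
treat doubly transitive groups lying between the left multiplication group and
the automorphism group.

We observe that a single nontrivial abelian normal subgroup of the automorphism
group determines the quandle. Such a subgroup is regular, as in Galois' theorem
on solvable primitive groups, and the argument of Schur's lemma turns a left
multiplication into a scalar. This takes a few lines and replaces everything
that follows Stein's theorem in \cite{Bon}.

We should be clear about what is not achieved. In the general proof the abelian
normal subgroup comes from Stein's theorem, which is the deep step and depends
on the classification of finite simple groups. We can remove this dependence
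only in part. The $2$-generated subquandles are easily seen to be affine over
a field $\F_q$, with some multiplier $\lambda$. We construct the normal subgroup
without Stein's theorem unless
\begin{equation}\label{exception}
\lambda \text{ has odd order},\qquad q \text{ is a square},\qquad
\lambda^{\sqrt q+1}=1. \tag{$*$}
\end{equation}
For the remaining multipliers of odd order, the deepest result needed is
Frobenius' theorem on Frobenius groups. For even order we also use Glauberman's
$Z^*$-theorem, whose proof is independent of the classification.

The paper is organized as follows. Section \ref{sec:prelim} describes affine
and strictly simple quandles. Section \ref{sec:main} proves the classification
in full (Theorem \ref{main}). Section \ref{sec:free}, which is not needed for
that proof, contains the classification-free argument (Theorem \ref{free}).
Proposition \ref{strictly simple} and Lemma \ref{latin} are known
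\cite[Theorem 3.3, Lemma 3.6]{Bon}. We prove them, along similar lines, so that
no result of \cite{Bon} is assumed.

\subsection*{Notation and terminology}
Maps are composed from right to left and $[g,h]=ghg^{-1}h^{-1}$. The stabilizer
of a point $a$ in a permutation group $G$ is $G_a$. We write $\mathbf{HS}(Q)$
for the class of homomorphic images of subquandles of $Q$, and $Sg(a,b)$ for the
subquandle generated by $a$ and $b$. We freely use two standard facts: a
transitive abelian permutation group is regular, and a nontrivial normal
subgroup of a doubly transitive group is transitive.

\section{Preliminary results}\label{sec:prelim}

\subsection{Quandles}
A \emph{quandle} is a nonempty set $Q$ with an operation $*$ such that each map
$L_a\colon b\mapsto a*b$ is an automorphism of $(Q,*)$ fixing $a$. For
$h\in\Aut(Q)$ and $a\in Q$ we have
\begin{equation}\label{conj}
hL_ah^{-1}=L_{h(a)}.
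\end{equation}
Hence $\LMlt(Q)=\langle L_a : a\in Q\rangle$ is normal in $\Aut(Q)$, and $L_a$
is central in $\Aut(Q)_a$. The quandle is \emph{projection} if every $L_a$ is
trivial, and \emph{latin} if every map $R_a\colon b\mapsto b*a$ is bijective.
Quandles with at most two elements are projection.

For an automorphism $f$ of an abelian group $V$, the \emph{affine} quandle
$\Aff(V,f)$ is the set $V$ with the operation $u*v=u+f(v-u)$.

\begin{lemma}\label{affine}
Let $Q$ be a quandle, $o\in Q$, and let $V\leq\Aut(Q)$ be an abelian subgroup
normalized by $L_o$. Let $f\in\Aut(V)$ be conjugation by $L_o$. Then
$v\mapsto v(o)$ is a homomorphism $\Aff(V,f)\to Q$. It is an isomorphism if $V$
is transitive.
\end{lemma}

\begin{proof}
By \eqref{conj}, $u(o)*v(o)=uL_ou^{-1}v(o)=u\,f(u^{-1}v)(o)$ for $u,v\in V$.
If $V$ is transitive, then it is regular and the map is bijective.
\end{proof}

\subsection{Strictly simple quandles}
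A quandle $Q$ with $|Q|>1$ is \emph{strictly simple} if it is its own only
subquandle with more than one element. We call $\lambda\in\F_q$ a
\emph{multiplier} if $\lambda\neq0,1$ and $\lambda$ generates $\F_q$ as a field.

Recall Frobenius' theorem: if no nontrivial element of a finite transitive
permutation group fixes two points, then the group has a regular normal
subgroup.

\begin{proposition}\label{strictly simple}
Let $Q$ be a finite quandle with $|Q|>2$. The following are equivalent:
\begin{itemize}
\item[(i)] $Q$ is strictly simple.
\item[(ii)] $Q\cong\Aff(\F_q,\lambda)$ for a multiplier $\lambda\in\F_q$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii) The quandle $Q$ is not projection, and the orbits of
$H=\LMlt(Q)$ are subquandles, so $H$ is transitive. The fixed points of an
automorphism are closed under the quandle operations, so no nontrivial element
of $H$ fixes two points. Let $N$ be a regular normal subgroup of $H$, let $p$ be
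a prime dividing $|N|=|Q|$, and let $o\in Q$.

The order of $L_o$ divides $|N|-1$. By coprime action
\cite[Theorem 3.23]{Isaacs}, $L_o$ normalizes a Sylow $p$-subgroup $P$ of $N$,
and hence also $V=\{v\in Z(P): v^p=1\}$. By Lemma \ref{affine} the orbit $V(o)$
is a subquandle. It has $|V|>1$ elements, so $V$ is transitive and
$Q\cong\Aff(V,f)$. Since $f$-invariant subgroups are subquandles, $V$ is a simple
$\F_p[f]$-module. Thus $\F_p[f]$ is a field over which $V$ has dimension one,
and $f\ne 0,1$.

(ii) $\Rightarrow$ (i) Translations are automorphisms, so it suffices to
consider a subquandle $S$ containing $0$. We have $\lambda S=0*S\subseteq S$ and
$(1-\lambda)S=S*0\subseteq S$, with equality in both cases by finiteness. Hence
$S+S=S*S\subseteq S$. So $S$ is an additive subgroup invariant under $\lambda$,
that is, $S=\{0\}$ or $S=\F_q$.
\end{proof}

\section{Doubly homogeneous quandles}\label{sec:main}

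\subsection{Abelian normal subgroups}

\begin{lemma}\label{latin}
A finite doubly homogeneous quandle that is not projection is latin.
\end{lemma}

\begin{proof}
Choose $a,b$ with $b*a\neq a$. The image of $R_a$ is invariant under
$\Aut(Q)_a$ and contains both $a$ and $b*a$, so it is $Q$. Thus $R_a$ is
bijective, and all right multiplications are conjugate to it.
\end{proof}

\begin{proposition}\label{key}
Let $Q$ be a finite doubly homogeneous quandle that is not projection. If
$\Aut(Q)$ has a nontrivial abelian normal subgroup $V$, then
$Q\cong\Aff(\F_q^k,\lambda I)$ for some $k\geq 1$ and some multiplier
$\lambda\in\F_q$.
\end{proposition}

\begin{proof}
The group $V$ is transitive, so Lemma \ref{affine} identifies $Q$ with
$\Aff(V,f)$. The stabilizer $A=\Aut(Q)_o$ acts on $V$ by conjugation. This
action commutes with $f$ by \eqref{conj}. It is transitive on
$V\setminus\{0\}$, because $h(v(o))=(hvh^{-1})(o)$ for $h\in A$.

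Let $F$ be the subring of $\mathrm{End}(V)$ generated by $1$ and $f$. The kernel
of a nonzero element of $F$ is an $A$-invariant subgroup different from $V$, so
it is zero. Therefore $F$ is a finite integral domain, that is, a field $\F_q$.
Now $V$ is a vector space over $F$ on which $f$ acts as a scalar $\lambda$
generating $F$. Finally $\lambda\neq 0$, and $\lambda\neq1$ since $Q$ is not
projection.
\end{proof}

\subsection{The classification}
We use the following result, whose proof relies on the classification of finite
simple groups.

\begin{theorem}[Stein {\cite[Theorem 1.4]{Stein}}]\label{stein}
If $Q$ is a finite latin quandle, then $\LMlt(Q)$ is solvable.
\end{theorem}

Projection quandles are doubly homogeneous, since all their permutations are
automorphisms. The other finite examples are as follows.

\begin{theorem}\label{main}
Let $Q$ be a finite quandle that is not projection. The following are
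equivalent:
\begin{itemize}
\item[(i)] $Q$ is doubly homogeneous.
\item[(ii)] $Q\cong\Aff(\F_q^k,\lambda I)$ for some $k\geq1$ and some multiplier
$\lambda\in\F_q$.
\item[(iii)] $Q\cong M^k$ for some $k\geq 1$ and some strictly simple quandle $M$.
\end{itemize}
In this case $Q$ is latin and, up to isomorphism, $M$ is the only strictly simple
quandle in $\mathbf{HS}(Q)$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) By Lemma \ref{latin} and Theorem \ref{stein}, the
nontrivial group $\LMlt(Q)$ is solvable. The last nontrivial term of its derived
series is abelian and normal in $\Aut(Q)$, so Proposition \ref{key} applies.

(ii) $\Rightarrow$ (i) The doubly transitive group $\mathrm{AGL}_k(\F_q)$
preserves the operation $u*v=(1-\lambda)u+\lambda v$.

(ii) $\Leftrightarrow$ (iii) We have
$\Aff(\F_q^k,\lambda I)=\Aff(\F_q,\lambda)^k$. In (iii), $|M|>2$ because $Q$ is
not projection. So the equivalence is Proposition \ref{strictly simple}.

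For the last statement, $Q$ is latin by Lemma \ref{latin}. The diagonal of $M^k$
is a copy of $M$, so by (i) we have $Sg(a,b)\cong M$ whenever $a\neq b$. Let
$\pi$ map a subquandle of $Q$ onto a strictly simple quandle $M'$, and choose
$a,b$ with $\pi(a)\neq\pi(b)$. Then $\pi$ maps $Sg(a,b)$ onto $M'$. The fibres of
this restriction are subquandles different from $Sg(a,b)$, hence singletons.
Therefore $M'\cong M$.
\end{proof}

\section{Avoiding the classification of finite simple groups}\label{sec:free}

In this section $Q$ is a finite doubly homogeneous quandle that is not
projection, and $G=\Aut(Q)$. Neither Theorem \ref{stein} nor Theorem \ref{main}
is used.

\subsection{Lines}
Call $Sg(a,b)$ a \emph{line} if $a\neq b$. The group $G$ is transitive on lines,
so all lines have the same size and are therefore strictly simple. They have
more than two elements by Lemma \ref{latin}. By Proposition
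\ref{strictly simple} they are all isomorphic to $\Aff(\F_q,\lambda)$ for one
multiplier $\lambda$.

Let $p$ be the characteristic of $\F_q$ and let $m$ be the order of $\lambda$. On
each line through $a$, the map $L_a$ is the dilation with center $a$ and ratio
$\lambda$. So $L_a$ has order $m$, and each of its nontrivial powers fixes only
$a$. In particular the maps $L_a$ are pairwise distinct.

For a line $\ell$ put $D_\ell=\langle L_aL_b^{-1}: a,b\in\ell\rangle\leq G$. By
\eqref{conj} this group is normalized by the maps $L_a$ with $a\in\ell$, and
these maps are all congruent modulo $D_\ell$.

\begin{lemma}\label{line}
The group $D_\ell$ is a $p$-group and acts on $\ell$ by translations. If $m$ is
odd and \eqref{exception} fails, then this action is faithful.
\end{lemma}

\begin{proof}
Write $D=D_\ell$ and identify $\ell$ with $\Aff(\F_q,\lambda)$. Then $L_aL_b^{-1}$
acts on $\ell$ as $x\mapsto x+(1-\lambda)(a-b)$, so $D$ induces the full
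translation group. Let $W$ be the kernel of this action. Then $D/W\cong(\F_q,+)$,
and conjugation by $L_0$ acts on $D/W$ as multiplication by $\lambda$. By
\eqref{conj}, $W$ commutes with $L_a$ for every $a\in\ell$. In particular $W$ is
central in $D$.

The group $D$ is generated by the elements $L_{d(0)}L_0^{-1}=[d,L_0]$ with
$d\in D$. Hence the endomorphism $d\mapsto[d,L_0]$ of $D/D'$ is surjective, and
so injective. It annihilates $W/D'$, whence $W=D'$. Commutation in $D$ thus
induces a biadditive map $\beta\colon\F_q\times\F_q\to W$ whose values generate
$W$. It follows that $W$ is elementary abelian and that $D$ is a $p$-group.

Suppose that $m$ is odd and $W\neq1$. Since $L_0$ centralizes $W$, we have
$\beta(\lambda x,\lambda y)=\beta(x,y)$. Composing $\beta$ with a nonzero
homomorphism $W\to\F_p$ gives a nonzero $\lambda$-invariant bilinear form. Write
it as $\mathrm{Tr}_{\F_q/\F_p}(x\,\theta(y))$, where
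$\theta\colon\F_q\to\F_q$ is $\F_p$-linear and nonzero. Invariance means that
$\theta(\lambda y)=\lambda^{-1}\theta(y)$.

If $\mu$ is the minimal polynomial of $\lambda$ over $\F_p$, then
$\mu(\lambda^{-1})\theta(y)=\theta(\mu(\lambda)y)=0$ for all $y$. So
$\mu(\lambda^{-1})=0$, and some automorphism of $\F_q$ sends $\lambda$ to
$\lambda^{-1}$. It has order two, because $\lambda$ generates $\F_q$ and
$\lambda\neq\lambda^{-1}$. Hence $q$ is a square and
$\lambda^{\sqrt q}=\lambda^{-1}$, which is \eqref{exception}.
\end{proof}

\subsection{A normal $p$-subgroup}
Glauberman's $Z^*$-theorem \cite{Gl} will be used in the following form. If $s$
is an involution in a finite group and $[g,s]$ has odd order for every $g$, then
all the commutators $[g,s]$ lie in a normal subgroup of odd order.

\begin{theorem}\label{free}
If \eqref{exception} fails, then $G$ has a nontrivial normal $p$-subgroup.
Consequently $Q$ has the form given in Proposition \ref{key}.
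\end{theorem}

\begin{proof}
The center of a nontrivial normal $p$-subgroup satisfies the hypothesis of
Proposition \ref{key}, so only the first claim needs a proof.

\emph{Suppose that $m$ is odd.} Let $a,b$ lie on a line $\ell$. Since
$\lambda^2\neq1$, the map $L_aL_b$ fixes a point $c\in\ell$. The element
$L_aL_bL_c^{-2}$ lies in $D_\ell$ and fixes $c$, so it is trivial by Lemma
\ref{line}. Thus the set $K=\{L_a: a\in Q\}$ satisfies
\[
KK\subseteq\{L_c^2: c\in Q\},\qquad\text{and so}\qquad |KK|\leq|K|.
\]
It follows that $L_aK=KK=L_bK$ for all $a,b\in Q$. The subgroup
$N=\{g\in G: gK=K\}$ therefore contains every $L_b^{-1}L_a$, so $N\neq1$. It is
normal, since $K$ is invariant under conjugation. If $g\in N$ and $a\in Q$, then
$gL_a=L_b$ for some $b$, so $g=L_bL_a^{-1}$ is a $p$-element by Lemma \ref{line}.
Hence $N$ is a $p$-group.

\emph{Suppose that $m$ is even.} Then $p$ is odd. The involution $s_a=L_a^{m/2}$
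fixes only $a$, and $gs_ag^{-1}=s_{g(a)}$ for $g\in G$. If $a,b$ lie on a line
$\ell$, then $s_as_b\in D_\ell$. Fix $o\in Q$ and put $s=s_o$. Every commutator
$[g,s]=s_{g(o)}s$ is then a $p$-element. By the $Z^*$-theorem these commutators
lie in a normal subgroup $N$ of odd order. They are not all trivial, so $N$ is
transitive.

For each prime $r$ the number of Sylow $r$-subgroups of $N$ is odd, so $s$
normalizes one of them, say $P_r$. If $r\neq p$ and $g\in P_r$, then $[g,s]$ is
a $p$-element of $P_r$. So it is trivial and $g$ fixes $o$. Hence $|Q|=|N:N_o|$
is a power of $p$, and $P_p$ is transitive. Therefore $P_p$ contains $s_as$ for
every $a\in Q$, and so it contains the nontrivial normal subgroup
$\langle s_as_b: a,b\in Q\rangle$ of $G$.
\end{proof}

\begin{remark}
The case of even $m$ is essentially Robinson's argument in \cite{Ven} for the
prime $2$. The passage from $|KK|=|K|$ to a normal subgroup is a standard device
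for products of conjugacy classes (compare \cite{GN}). Classes in which any two
elements generate a Frobenius group were studied by Fischer \cite{Fi} and
Aschbacher \cite{As}. We recall that \cite{As} also treats doubly transitive
groups whose point stabilizer has a cyclic normal subgroup, so it may well cover
the case \eqref{exception}. These three papers are cited from memory and are not
used above. We claim no priority for the statement of Theorem \ref{free}.
\end{remark}

\begin{remark}
The first instance of \eqref{exception} is $q=4$. In that family we have no
direct argument excluding $W\neq 1$ in Lemma \ref{line}, in which case the
identity $L_aL_b=L_c^2$ would acquire a factor from $W$. This is the only point
at which Theorem \ref{main} still requires Theorem \ref{stein}.
\end{remark}

\end{document}
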